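\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}}
\begin{document}
\title{Discontinuous temperature induced transition from an insulator
to the $\nu=1$ quantum Hall state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that cooling can turn an insulator into an integer quantum
Hall state through a true phase transition. The system is a Landau
level of interacting electrons that shares the filling factor $\nu=1$
with a lattice of $g$-fold degenerate traps. For a screened Coulomb
repulsion and a small trapping energy $\delta>0$, the transition is of
first order and occurs exactly at $T_c=\delta/\ln g$. There the Landau
level drops through the Fermi energy by the full exchange gap, and the
Hall conductivity jumps by $e^2/h$ up to exponentially small terms.
Without screening, the change of the Hall conductivity is completed in
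an exponentially narrow interval of temperature. If $\delta$ varies
slowly across the sample and Ohm's law holds locally, a metal with
$\sigma_{xx}\approx\sigma_{xy}=e^2/2h$ separates the two states.
\end{abstract}
\maketitle

Transitions between insulating and quantum Hall (QH) states are usually
regarded as sharp only at zero temperature. Kravchenko {\em et al.}
\cite{krav} found, however, that a dilute silicon inversion layer held
at $\nu=1$ passes from insulating through metallic to QH behavior as it
is cooled. They inferred that the lowest extended states sink below the
Fermi energy ($E_F$). Their data show smooth crossovers, and their
account of the sinking is phenomenological. In this paper we derive the
effect from a temperature-independent Hamiltonian, and in a stronger
form: the extended states can cross $E_F$ {\em discontinuously}, at a
nonzero temperature that is known exactly.

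The interpretation in Ref.~\cite{krav} rests on the floating of extended
states with disorder \cite{khm,laughlin}, with temperature playing the
part of disorder. Later work on floating has included temperature
through dephasing \cite{huck} or through the Fermi distribution
\cite{yi}. For independent electrons in a fixed potential the
conductivities are Fermi averages of fixed functions, so they cannot jump
at $T>0$. Temperature driven changes of a Chern number have been found
numerically when the disorder is itself thermal \cite{goncalves}.

A different mechanism is the spin entropy of localized electrons, which
favors an insulator at {\em higher} temperature. This idea goes back to
Falicov and Kimball \cite{fk} and was applied to dilute two-dimensional
electrons by Spivak and Kivelson \cite{spivak}. There is recent
experimental evidence for it in the competition between Wigner solids and
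QH liquids \cite{liu}, and entropy driven crossovers of the Hall
conductance appear in calculations on small clusters \cite{cross}.
Closest to our work, Kim and Kivelson \cite{kim} obtain thermal
transitions between QH regimes by assuming a first order transition at
$T=0$ and comparing free energies. We know of no proof, for a microscopic
Hamiltonian, of a thermal phase transition between an insulator and a QH
state.

Here we give such a proof, using the entropy mechanism in a Landau level
with Coulomb repulsion. We set $\hbar=k_B=1$ and $\beta=1/T$, measure
conductivities in units of $e^2/h$, and take the area per flux quantum
as the unit of area. We call a state insulating if
$(\sigma_{xx},\sigma_{xy})$ is exponentially close to $(0,0)$, and a QH
state if it is exponentially close to $(0,1)$. By a metal we mean a state
with both components close to $1/2$.

The sample is a torus of side $L$ with $N=L^2$ flux quanta. Mobile
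electrons occupy one spin and valley component of the lowest Landau
level. Its projector $P$ and coherent states $|r\rangle$ obey
$\int dr\,|r\rangle\langle r|=P$ and
$|\langle r|r'\rangle|=e^{-\pi|r-r'|^2/2}$. (On the torus such formulas
have corrections exponentially small in $N$. These have no effect as
$N\to\infty$ and are omitted.) The mobile density $\rho(r)$ is the
occupation number of $|r\rangle$, and $\nu_c$ is its mean value over the
sample.

There is one trap at each point $j+a$, with $j\in\mathbb Z^2$; the offset
$a$ amounts to a choice of boundary conditions. Trap $j$ holds $n_j=0$ or
1 electrons, at energy $\delta_j$, in one of $g\ge2$ degenerate spin or
valley states. The traps are in thermal equilibrium with the Landau
level, but tunneling is neglected. The charge cloud $\phi\ge0$ of a trap
is smooth, is supported in the open square $|x|,|y|<1$, and satisfies
$\sum_j\phi(r-j)=1$. With a uniform positive background, the Hamiltonian
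is $H+\sum_j\delta_jn_j$, where
\begin{equation}
H=\frac12\iint dr\,dr'\,v(r-r')[\rho(r)-m(r)][\rho(r')-m(r')],
\qquad m(r)=\sum_j(1-n_j)\phi(r-j-a).
\end{equation}
All repulsions between mobile and trapped electrons are included. The
self-interaction terms only shift the two one-electron energies.

We allow any repulsion whose Fourier transform has the form
\begin{equation}
v(q)=\int_0^\infty\mu(ds)\,e^{-s^2q^2}\le C(1+1/q),
\end{equation}
where the measure $\mu\ge0$ gives positive weight to every interval
$(0,s]$. The Coulomb law has $\mu(ds)\propto ds$. We call $v$
{\em screened} if $\int e^{k s^2}\mu(ds)<\infty$ for some $k>0$, and
then write $v_0=\int\mu(ds)$. An example is the repulsion between two
gates, $v\propto\tanh(qd)/q$, which is a positive sum of terms
$1/(q^2+k_i^2)$ with $k_i\ge\pi/2d$. We work either at fixed density,
with exactly $N$ electrons, or, for screened $v$, at fixed gate voltage.
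In the second case the number is free and the chemical potential is zero,
which will turn out to be the middle of the gap.

Summing over the internal states replaces $\delta_j$ by
$b_j=\delta_j-T\ln g$. Suppose that all $b_j$ have the same sign. Put
$\theta=1$ if they are positive, $\theta=0$ if they are negative, and
$b=\min|b_j|$. Below, $c$, $C$, and $T_0$ are positive constants that
depend only on $v$ and $\phi$. All results refer to $T\le T_0$ and
$N\to\infty$. Our first result holds in both ensembles, with or without
disorder in the $\delta_j$:
\begin{equation}
|\nu_c-\theta|\le C(1+1/b)\,e^{-c/T},\qquad
|\sigma_{ik}-\nu_c\epsilon_{ik}|\le C\eta^{-1}e^{-c/T}.
\label{A}
\end{equation}
Here $\epsilon$ is the antisymmetric unit tensor and $\eta$ is the
relaxation rate in the Kubo formula. Any $\eta\ge e^{-c/2T}$ makes the
second bound exponentially small. For equal $\delta_j=\delta$ the system
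is thus a QH state below $T_c=\delta/\ln g$ and an insulator above it,
except in a window of width $e^{-c/2T}$. Our second result closes the
window. For screened $v$, fixed gate voltage, and $\delta_j=\delta$,
\begin{equation}
|\nu_c-\theta|\le Ce^{-c/T}\qquad\mbox{for every }T\ne T_c ,
\label{B}
\end{equation}
while the total filling factor stays within $Ce^{-c/T}$ of 1. Whenever
$T_c>0$ is small enough, the Hall conductivity therefore jumps by nearly 1
at $T_c$. So does the trap occupation, which is the derivative of the free
energy per trap with respect to $\delta$. The transition is of first order.

We begin by writing $H$ as a sum of squares. Let
$w_s(r)=e^{-r^2/2s^2}/2\pi s^2$, let $x=(s,r)$ with
$dx=\frac12\mu(ds)\,dr$, and let a hat denote second quantization. Then
\begin{equation}
H=\int dx\,Q_x^2,\qquad Q_x=\hat q_x-m_x,\qquad
q_x=\int dr'\,w_s(r-r')|r'\rangle\langle r'|,
\label{squares}
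\end{equation}
with $m_x=(w_s*m)(r)$. Since $q_x\ge0$ and $\tr q_x=1$, we have
$0\le\hat q_x\le1$ and $\|Q_x\|\le1$. Two states at $\nu=1$ have $H=0$:
the full level with empty traps, and the empty level with full traps. The
antiunitary particle-hole transformation $\Theta$ sends a Hermitian
$\hat k$ to $\tr k-\hat k$. Combined with $n_j\to1-n_j$, it reverses every
$Q_x$.

By rotational symmetry, $|r\rangle$ is an eigenvector of $q_x$ with
eigenvalue $1/(1+2\pi s^2)$. Hence $\hat q_x$ commutes with $\rho(r)$ and
differs from it by at most $2\pi s^2$. Also $|m_x-m(r)|\le Cs$. Choose
$s_0$ so that these two errors add up to at most $1/4$ for $s\le s_0$, and
put $u=\frac12\mu((0,s_0])$ and $\alpha(y)=[\max(y-\frac14,0)]^2$. For any
region $S$,
\begin{equation}
\int_{r\in S}dx\,Q_x^2\ge u\int_Sdr\,p(r),\qquad
p=\alpha(1-m)\,\rho+\alpha(m)\,(1-\rho).
\label{local}
\end{equation}
Call the unit segment separating two neighboring traps a {\em wall} if
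their occupations differ. Between these traps $m$ passes through $1/2$,
so $\min(m,1-m)\ge3/8$ on a disk of fixed radius at most $1/4$. Each point
lies in at most four such disks. There is therefore a constant $\tau>0$
such that, for any set $\gamma$ of $|\gamma|$ walls,
\begin{equation}
u\int dr\,p\ \ge\ u\int dr\,\alpha(\min(m,1-m))\ \ge\ \tau|\gamma| ,
\label{wall}
\end{equation}
where the integrals need only cover the points within distance 1 of the
midpoints of $\gamma$. In particular $H\ge\tau W$, where $W$ is the total
number of walls.

At fixed $n=\{n_j\}$ the right side of Eq.~(\ref{local}) is a one-body
operator. For convex $\Phi$, Jensen's inequality gives Berezin's bound
\cite{berezin} $\tr\Phi(PkP)\le\int dr\,\Phi(k(r))$, with the trace taken
in the Landau level. We use $\Phi(y)=\ln(1+e^{-\beta y})$ and note that
the larger of $\alpha(m)$ and $\alpha(1-m)$ is at least $1/16$. The trace
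over mobile electrons then obeys
\begin{equation}
\ln\tr e^{-\beta H(n)}\le\int dr\,
\ln\left[e^{-\beta u\alpha(m)}+e^{-\beta u\alpha(1-m)}\right]
\le-\tfrac12\beta\tau W+Ne^{-\beta u/32}.
\label{berezin}
\end{equation}
Counting only the walls along a spanning tree gives
$\sum_ne^{-\beta\tau W/2}\le2(1+e^{-\beta\tau/2})^N$. Restricting the
electron number can only reduce these sums.

The equilibrium state is proportional to $e^{-\beta K}$, with
$K=H+\sum_j|b_j|\,|n_j-1+\theta|$. Since $K$ has a zero eigenvalue, its
partition function $Z$ is at least 1. Since $K\ge H$,
\[
e^{\beta\langle K\rangle/2}\le\langle e^{\beta K/2}\rangle
=Z^{-1}\tr e^{-\beta K/2}\le\tr e^{-\beta H/2},
\]
where the trace now includes the sum over $n$. Equation~(\ref{berezin}) at
temperature $2T$ yields
\begin{equation}
\langle H\rangle+b\sum_j\langle|n_j-1+\theta|\rangle\le CNe^{-c/T}.
\label{energy}
\end{equation}
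At fixed density this is the first bound in Eq.~(\ref{A}). At fixed gate
voltage we also use the $q=0$ term of $H$, which gives
$H\ge\frac12v_0N(\nu-1)^2$ and so keeps $\nu$ exponentially close to 1.

We next turn to the conductivities. Within one Landau level the Kubo
formula reads \cite{kubo}
\begin{equation}
\sigma_{ik}=\nu_c\epsilon_{ik}+\frac{2\pi\beta}{N}
\int_0^\infty dt\,e^{-\eta t}\,(V_k;V_i(t)).
\label{kubo}
\end{equation}
Here $(A;B)=T\int_0^\beta d\lambda\,\langle e^{\lambda K}A^\dagger
e^{-\lambda K}B\rangle$ is the Kubo scalar product, and $V$ is the total
drift velocity of the guiding centers. Forces between mobile electrons
cancel in $V$, so up to a sign
$V_i=(2\pi)^{-1}\epsilon_{ik}\partial_kH$, with
$\partial_k=\partial/\partial a_k$. All our other estimates hold for every
$a$. Here we choose $a$ to maximize $Z$, a state without persistent
current. Then $\partial_k^2Z\le0$, which is the inequality
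\[
\beta(\partial_kH;\partial_kH)\le\langle\partial_k^2H\rangle
=-\Big\langle\int dr\,\rho\,(v*\partial_k^2m)\Big\rangle .
\]
Derivatives of $m$ are bounded and vanish away from the walls, and
$q^2v(q)\le C(q+q^2)$. By Parseval's identity the $L^2$ norm of
$v*\partial_k^2m$ is at most $C\sqrt W$. The right side is thus at most
$C\sqrt{N\langle W\rangle}$, and $\tau\langle W\rangle\le\langle
H\rangle$. Time evolution preserves the Kubo product, so the Schwarz
inequality and Eq.~(\ref{energy}) give the second bound in Eq.~(\ref{A}).

A low density of walls does not by itself imply a phase transition, since
the domains could be very large. To prove Eq.~(\ref{B}) we must exclude
large domains at $b=0$. We follow the strategy of Peierls \cite{peierls},
which Kennedy and Lieb \cite{kl} applied to free electrons coupled to
static ones. The difficulty here is that the mobile electrons interact,
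and that reversing a domain changes its Hall conductivity. We will
therefore cut the quantum state apart and transform only one piece.

From now on $v$ is screened and the electron number is free. Let
$F(n)=-T\ln\tr e^{-\beta H(n)}$; by symmetry $F(n)=F(1-n)$. Fix a large
integer $D$ and put $R=10D^2$. Link two walls if their midpoints are
within $2R$, and call a connected set of linked walls a {\em contour}.
For the moment we keep one row and one column of traps, the frame, empty.
Every contour $\gamma$ then consists of closed loops that do not cross the
frame. It is the set of walls of a unique pattern $t_j=\pm1$ with $t_j=1$
on the frame. Let $n^*$ be obtained from $n$ by reversing the occupations
where $t_j=-1$. This removes $\gamma$ and leaves all other walls in place.
We claim that, for suitable $D$ and $T_0$,
\begin{equation}
F(n)-F(n^*)\ge\tfrac14\tau|\gamma| .
\label{peierls}
\end{equation}

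Let $d(r)$ be the distance to the nearest midpoint of $\gamma$, and let
$t(r)$ be the sign of the nearest trap. The function $m^*$ belonging to
$n^*$ is constant, 0 or 1, on the connected set $d<2R-2$. Because
$F(n)=F(1-n)$, we may assume that it is 1. For $2<d<R$ we then have $m=1$
where $t=1$ and $m=0$ where $t=-1$. Let $\Gamma$ be the equilibrium state
of $H(n)$ and $G$ its one-body density matrix, and put $G_+=P-G$ and
$G_-=G$. In the same region $\kappa(r)=\langle r|G_{t(r)}|r\rangle$ is the
density of misplaced holes or electrons, and $\langle
p\rangle=\frac9{16}\kappa$. We write ${\cal E}$ for any quantity bounded by
$CR^2e^{-cD}|\gamma|$. The proof has four steps.

(a) We first construct a trial state for $n^*$. Choose a cutting distance
$\lambda=6kD$, with $1\le k\le D$ to be fixed in step (d). Put $y(r)=t(r)$
for $d>\lambda$ and $y(r)=0$ otherwise. Let $\Pi_+$, $\Pi_0$, and $\Pi_-$
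project onto the Landau level states on which $Y=PyP$ is above $1/2$, in
$[-1/2,1/2]$, and below $-1/2$. The function $y$ is constant within
distance $|d(r)-\lambda|$ of $r$. Hence $|r\rangle$ is nearly an
eigenvector of $Y$, and
\begin{equation}
\|(P-\Pi_{y(r)})|r\rangle\|\le2\|(Y-y(r))|r\rangle\|
\le4e^{-\pi(d(r)-\lambda)^2/2}.
\label{leak}
\end{equation}
Integration over $r$ gives $\tr\Pi_0\le CR^2|\gamma|$. Let $\Gamma_\pm$ be
the restrictions of $\Gamma$ to the orbitals of $\Pi_\pm$. The trial state
is
\[
\Gamma^*=\Gamma_+\otimes\Theta\Gamma_-\Theta^{-1}\otimes
(\mbox{all orbitals of }\Pi_0\mbox{ filled}).
\]
Each factor commutes with its electron number, so the product is well
defined and entropy is subadditive \cite{araki}. The entropy of $\Gamma^*$
is therefore at least that of $\Gamma$ minus $CR^2|\gamma|$.

(b) Consider the terms of Eq.~(\ref{squares}) with
$l=d(r)-\lambda\ge D$, and write $\Pi=\Pi_{y(r)}$. Splitting the integral
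in $q_x$ at $|r-r'|=l/2$ and using Eq.~(\ref{leak}), we find that
$q_x-\Pi q_x\Pi$ has trace norm at most
$\xi_x=C(e^{-cl^2}+e^{-l^2/8s^2})$. Within the same error, $m_x^*$ equals
$m_x$ if $y=1$ and $1-m_x$ if $y=-1$. Let $\tilde Q$ be $Q_x$ with $q_x$
replaced by $\Pi q_x\Pi$. Up to $C\xi_x$ in norm, $Q_x$ equals $\tilde Q$,
and the term $Q_x^*$ of $H(n^*)$ equals $\tilde Q$ if $y=1$ and
$-\Theta\tilde Q\Theta^{-1}$ if $y=-1$. These operators act on a single
factor of $\Gamma^*$. Thus $\langle Q_x^{*2}\rangle_{\Gamma^*}$ and
$\langle Q_x^2\rangle_\Gamma$ differ by at most $C\xi_x$. Screening gives
$\int\mu(ds)\,\xi_x\le Ce^{-cl}$, so all these terms together change the
energy by ${\cal E}$.

(c) For the remaining terms we use
$Q_x^{*2}\le(1-m_x^*)+(1-\hat q_x)$. Let $\chi$ be the indicator of
$d<\lambda+2D$, where $m^*=1$. The weight of $w_s$ outside this set is at
most $e^{-D^2/2s^2}$. The energy of these terms in $\Gamma^*$ is therefore
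at most
\begin{equation}
\frac{v_0}2\int dr\,\chi\,\langle1-\rho\rangle_{\Gamma^*}+{\cal E}
=\frac{v_0}2\sum_\pm\|\chi\Pi_\pm G_\pm^{1/2}\|_2^2+{\cal E},
\label{near}
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

Let $\chi_\pm$ be the indicator of $t=\pm1$, and write $Y=Y_+-Y_-$ with
$Y_\pm=\int_{y=\pm1}dr\,|r\rangle\langle r|$. From $\Pi_+Y\ge\frac12\Pi_+$
we obtain
\begin{equation}
\tfrac12\tr\Pi_+\chi_-\le\tr\Pi_+Y\chi_-
=\tr\Pi_+(Y_+\chi_-+Y_-\chi_+)-\tr\Pi_+Y_-\le{\cal E}.
\label{side}
\end{equation}
The last step uses $\tr\Pi_+Y_-\ge0$ and the trace norm bound
$\|Y_\pm\chi_\mp\|_1\le\int_{d>\lambda}dr\,Ce^{-cd^2}$.

Now let $\Lambda_k$ be the layer $|d-\lambda|<3D$, and let $\chi'$ be the
indicator of its part with $t=1$. Then
\[
\|\chi\Pi_+G_+^{1/2}\|_2^2\le2\tr\chi'G_+
+2\int dr\,[1-\chi'(r)]\,\|\chi\Pi_+|r\rangle\|^2 .
\]
The last integral is ${\cal E}$. Indeed, the points with $t=-1$ are covered
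by Eq.~(\ref{side}), and those with $d\le\lambda-3D$ by Eq.~(\ref{leak}).
At the other points $y=1$ and $d\ge\lambda+3D$, so Eq.~(\ref{leak}) lets us
replace $\Pi_+|r\rangle$ by $|r\rangle$, which has only a Gaussian tail on
the support of $\chi$. The same argument applies to $\Pi_-$. Thus
expression~(\ref{near}) is at most $v_0J_k+{\cal E}$, with
$J_k=\int_{\Lambda_k}dr\,\kappa$.

(d) By Eqs.~(\ref{local}) and (\ref{wall}), the energy of the corresponding
terms in the original state $\Gamma$ is at least
\[
I_k=\tau|\gamma|+\tfrac12u\,(J_1+\dots+J_{k-1}).
\]
Suppose that $v_0J_k>I_k/2$ for all $k\le D$. Then
$I_{D+1}>(1+u/4v_0)^D\tau|\gamma|$. But $\kappa\le1$ implies
$I_{D+1}\le CR^2|\gamma|$, a contradiction for large $D$. We can therefore
choose $k$ with $v_0J_k\le I_k/2$. (This choice of a good layer is a
familiar device in the calculus of variations.) The variational principle
for $F(n^*)$ now gives
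\[
F(n)-F(n^*)\ge\left(\tfrac12\tau-CR^2e^{-cD}-CR^2T\right)|\gamma| .
\]
Taking first $D$ large and then $T_0$ small proves Eq.~(\ref{peierls}).

For given $\gamma$ the map $n\to n^*$ is one to one. At $b=0$ a given
contour thus has probability at most $e^{-\beta\tau|\gamma|/4}$. A filled
trap is surrounded by a loop of some contour, and at most $M(CR^2)^M$
contours of $M$ walls contain such a loop. Summing over $M\ge4$, we find
that each trap is filled with probability at most $f=Ce^{-\tau/T}$.

It remains to remove the frame. Let $Z(b)$ and $Z_{\rm fr}(b)$ be the
partition functions without and with it, for $b_j=b\ge0$. Emptying one
trap changes $H$ by at most $v_0$ in norm, so
$Z(0)\le(2e^{\beta v_0})^{2L}Z_{\rm fr}(0)$. Two applications of Jensen's
inequality give
\[
\exp\Big(\beta b\sum_j\langle n_j\rangle_b\Big)\le\frac{Z(0)}{Z(b)}
\le\frac{Z(0)}{Z_{\rm fr}(b)}\le(2e^{\beta v_0})^{2L}e^{\beta bfN}.
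\]
As $N=L^2\to\infty$, the fraction of filled traps is at most $f$ for every
$b>0$. Negative $b_j$ follow by symmetry. Since $\nu$ is exponentially close
to 1, this proves Eq.~(\ref{B}).

In a uniform sample the jump leaves no room for a metal. A metal appears
when $\delta$ varies on a macroscopic scale between $\delta_{\min}$ and
$\delta_{\max}$. For this step alone we make a further assumption: Ohm's
law holds locally, with the conductivity tensor of the uniform system,
taken to be isotropic and with $\sigma_{xx}$ bounded away from zero. Let
$\delta(r)$ be periodic with fourfold symmetry and with level sets of zero
area, and let some translation reverse its deviation from the mean
$\bar\delta$. By Eqs.~(\ref{A}) and (\ref{B}), the local value of
$z=\sigma_{xy}+i\sigma_{xx}$ lies within
$\varepsilon=C(1+1/\eta)e^{-c/T}$ of 0 or of 1.

We use two published facts about periodic, uniformly elliptic planar
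conductors. First, the operations $z\to z+x$ with $x$ real, $z\to xz$ with
$x>0$, and $z\to-1/z$, applied to the local tensor, act in the same way on
the effective value $\bar z$ \cite{milton}. Second, the potentials $U_1$
and $U_2$ with unit mean gradients along the two axes have Jacobian
$\det\nabla U>0$ almost everywhere \cite{an}. The effective tensor is the
spatial mean of $\nabla U_i\cdot\sigma\nabla U_k$. Its Hall part is
therefore the mean of $\sigma_{xy}\det\nabla U$, which has the sign of
$\sigma_{xy}$ whenever that sign is constant. The three operations map the
inside and outside of any semicircle centered on the real axis to the two
sides of the line ${\rm Re}\,z=0$. Hence, if all local values lie on one
side of such a semicircle, so does $\bar z$. In particular,
\begin{equation}
\left|\,|\bar z-\tfrac12|-\tfrac12\,\right|\le\varepsilon ,
\label{semi}
\end{equation}
which is the semicircle law of Dykhne and Ruzin \cite{dr} with an error
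bound.

The particle-hole symmetry leaves $V$ unchanged and reverses time. In
Eq.~(\ref{kubo}) it gives $\sigma\to\epsilon+\sigma^{\rm T}$ when
$\delta-T\ln g$ changes sign. At $T=\bar\delta/\ln g$ this change only
translates the sample, so $\bar\sigma=\epsilon+\bar\sigma^{\rm T}$ and
$\bar\sigma_{xy}=1/2$. For $0<\delta_{\min}<\delta_{\max}<T_0\ln g$,
cooling from $T_0$ therefore produces three regimes:

(i) For $T>\delta_{\max}/\ln g$, both conductivities are at most
$\varepsilon$, and the sample is an insulator.

(ii) At intermediate temperatures, the conductivities obey
Eq.~(\ref{semi}). At $T=\bar\delta/\ln g$ the sample is a metal, with
$\bar\sigma_{xy}=1/2$ and $|\bar\sigma_{xx}-1/2|\le\varepsilon$. These are
the values approached in the metallic range of Ref.~\cite{krav}.

(iii) For $T<\delta_{\min}/\ln g$, we have $|\bar z-1|\le\varepsilon$, and
the sample is in the QH state.

We can also locate the extended states directly, in the setting of
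Eq.~(\ref{B}). Translation invariance gives $\int dx\,q_x^2=\Delta P$, where
\begin{equation}
\Delta=\frac12\int\frac{d^2q}{(2\pi)^2}\,v(q)\,e^{-q^2/4\pi}
\end{equation}
is half the usual exchange gap. If $\psi^\dagger(\varphi)$ creates an
electron in the orbital $\varphi$, Eq.~(\ref{squares}) implies
\[
[H,\psi^\dagger(\varphi)]=\Delta\psi^\dagger(\varphi)
+2\!\int\!dx\,\psi^\dagger(q_x\varphi)Q_x,\qquad
[H,\psi(\varphi)]=\Delta\psi(\varphi)-2\!\int\!dx\,\psi(q_x\varphi)Q_x .
\]
Take $\varphi=|r'\rangle$. The integral of $\|q_x|r'\rangle\|$ over either
$x$ or $r'$ is bounded by a constant. By the Schwarz inequality, the last
terms above have mean square at most $C\langle H\rangle/N$ after averaging
over $r'$. The spectral functions $A_+$ for adding and $A_-$ for removing a
mobile electron have weights $1-\nu_c$ and $\nu_c$, and by
Eq.~(\ref{energy})
\begin{equation}
\int d\omega\,(\omega\mp\Delta)^2A_\pm(\omega)\le Ce^{-c/T}.
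\end{equation}
All but an exponentially small part of the level that carries the Hall
current thus lies at $E_F+\Delta$ above $T_c$ and at $E_F-\Delta$ below it.
The drop is set by the interaction and stays finite as $T_c\to0$.

The model is idealized, and we do not claim that it is the mechanism at
work in silicon. Its traps are commensurate with the flux, its mobile
electrons are polarized, and relaxation enters through a single rate. For
long range forces or random $\delta_j$ we have proved only Eq.~(\ref{A}),
and a strict jump is not expected there \cite{spivak,aw}. The mechanism can
be tested. If the trap levels are split by energies $E_i\ge0$, every bound
holds with $\ln g$ replaced by $\ln\sum_ie^{-E_i/T}$. A parallel magnetic
field should therefore raise the temperature at which $\sigma_{xy}$ crosses
$e^2/2h$.

In summary, we have shown that a Landau level of interacting electrons at
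$\nu=1$ can pass from an insulator to a QH state by a change of temperature
alone. For screened repulsion the passage is a first order transition at
$T_c=\delta/\ln g$, at which the extended states fall from above $E_F$ to
below it. For the unscreened Coulomb law it is sharp to exponential
accuracy. Slow inhomogeneity, treated by Ohm's law, inserts a metal between
the two states. The delocalization on cooling reported in Ref.~\cite{krav}
as a crossover can thus be a genuine phase transition.

\end{document}
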